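\documentclass[doublecol]{epl2}

\usepackage{amsmath,amssymb}
\usepackage{bm}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Mpemba effect in granular fluids: a sharp threshold beyond the Sonine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Mpemba effect beyond the Sonine approximation}
\institute{}

\abstract{The Mpemba effect of the uniformly heated granular gas is usually analysed in the first Sonine approximation, where it is small and controlled by the kurtosis. Here we treat the full Boltzmann-Fokker-Planck equation. We prove that the kinetic temperature follows an explicit linear functional of the initial velocity distribution, with an error bound that holds for every initial state, driving protocol and restitution coefficient. A sharp threshold follows. The largest ratio of initial temperatures that a hot sample of kurtosis $K$ can overcome, before the cold one has substantially cooled, grows as $K^{2/p-1}$, where $p\in(1,2)$ is the exponent of the granular energy cascade. The effect is thus unbounded for smooth particles, even between samples that share all their Sonine coefficients. For three-dimensional spheres in the elastic limit, we obtain a necessary and sufficient condition for it. Consequences for optimal control are also derived.}

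\begin{document}

\maketitle

\section{Introduction}

A fluid that has been driven away from its steady state keeps a record of its past in the shape of its velocity distribution function (vdf). Two samples placed under the same conditions may then relax in an order that is not that of their initial temperatures. This is the Mpemba effect~\cite{mpemba,teza}. In the stochastic approach, it is detected with a distance in probability space~\cite{luraz}. In the kinetic approach, which we follow, it is detected by the crossing of the kinetic temperatures of the two samples~\cite{lasanta}.

The reference system for the kinetic approach is the gas of smooth inelastic hard spheres heated by white noise~\cite{vannoije}. Lasanta \textit{et al.}~\cite{lasanta} found the Mpemba effect therein with the first Sonine approximation, which had earlier accounted for the Kovacs effect~\cite{pradostrizac}. The resulting picture, reviewed by Patr\'on \textit{et al.}~\cite{patron}, has three features: (i) the effect is controlled by the excess kurtosis $a_2$, (ii) it needs close initial temperatures, and (iii) its range shrinks to zero in the elastic limit. Large effects have been reported when a second temperature is available, as in rough spheres~\cite{torrente} or mixtures~\cite{gomez}. Recently, R\'ios-Monje \textit{et al.}~\cite{rios} have optimised the preparation of the samples over white-noise protocols, again in the first Sonine approximation.

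That approximation presupposes a nearly Gaussian vdf, so it cannot tell how large the effect may become. Rigorous work on the untruncated equation has established Haff's law~\cite{mm,alonsolods}, but with constants that depend on the initial state in a way that does not allow two samples to be compared.

In this paper, we prove an estimate for the temperature, eq.~\eqref{main}, that does allow this comparison. It yields the threshold of the Mpemba effect, eqs.~\eqref{necessary}--\eqref{Rmax}, and shows that none of the features (i)--(iii) extends to general initial states. The mechanism is the energy cascade of Ben-Naim and Machta~\cite{bm,bmm}, who identified its exponent when studying power-law stationary states. The mathematics of the linear cascade belongs to the theory of self-similar fragmentation~\cite{filippov,bertoin}. What we add is the uniform control of the non-linear, driven equation by the cascade, and its consequences for memory effects.

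\section{Granular gas}

We consider a homogeneous gas of smooth hard spheres of unit mass in dimension $d\ge2$. The restitution coefficient is $\alpha\in[0,1)$, and we write
\begin{equation}
\eps=1-\alpha^2,\qquad \beta=(1+\alpha)/2 .
\end{equation}
A collision with relative velocity $\bm g=\bm v-\bm w$ and impact direction $\bm n$ gives $\bm v'=\bm v-\beta(\bm g\cdot\bm n)\bm n$ and $\bm w'=\bm w+\beta(\bm g\cdot\bm n)\bm n$. It lowers $v^2+w^2$ by $\eps(\bm g\cdot\bm n)^2/2$. The Boltzmann-Fokker-Planck equation for the vdf $f$ reads, in weak form,
\begin{align}
\frac{\dd}{\dd t}\av{\phi}&=\chi\av{\nabla^2\phi}+\frac12\aav{G_\phi(\bm v,\bm w)},\label{BFP}\\
G_\phi(\bm v,\bm w)&=\int\dd\bm n\,|\bm g\cdot\bm n|\,D_\phi ,
\end{align}
where $D_\phi=\phi(\bm v')+\phi(\bm w')-\phi(\bm v)-\phi(\bm w)$. Double brackets denote the average over two independent velocities. The driving intensity $\chi(t)\ge0$ is locally bounded. The unit of length is fixed by normalising the uniform measure on the sphere so that $\int\dd\bm n\,|\bm g\cdot\bm n|=g$.

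By a solution we mean a probability density with zero mean velocity whose moments $m_q=\av{v^q}$, $q\ge0$, are bounded on bounded time intervals. Isotropy is not assumed. For existence and uniqueness with smooth, rapidly decaying initial data see refs.~\cite{gpv,mmr}, and for the existence of a non-equilibrium steady state (NESS) see ref.~\cite{gpv}. The kinetic temperature is $T=m_2/d$, with initial value $T_i$. The kurtosis of the initial state is
\begin{equation}
K=\frac{m_4(0)}{m_2(0)^2}=\frac{d+2}{d}\,(1+a_2).
\end{equation}

Throughout, $C$ and $c$ are positive constants that \emph{depend only on $d$} and may change from line to line. The same applies to the constants in $O(\cdot)$. Constants with further dependences are written $C'$. Taking $\phi=v^2$ and using Jensen's inequality, one has
\begin{equation}\label{energy}
\dot T=2\chi-\frac{\eps\,\aav{g^3}}{2d(d+1)}\le 2\chi-c\,\eps\,T^{3/2}.
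\end{equation}

\section{Energy cascade}

A particle of speed $v$ that hits a particle at rest leaves two particles with speeds $x_1v$ and $x_2v$, where
\begin{equation}
x_1^2=1-\beta(2-\beta)u,\qquad x_2^2=\beta^2u .
\end{equation}
The squared cosine $u$ of the impact angle has density $\frac{d-1}{2}(1-u)^{(d-3)/2}$ on $(0,1)$. Therefore, for $q>0$,
\begin{equation}\label{Lambda}
G_{v^q}(\bm v,\bm 0)=\Lambda(q)v^{q+1},\quad \Lambda(q)=\EE[x_1^q+x_2^q]-1 .
\end{equation}
The function $\Lambda$ is convex and strictly decreasing, with $|\Lambda|\le1$. The triangle inequality gives $\Lambda(1)>0$, whereas $\Lambda(2)=-\eps/(d+1)$. Hence there is a unique \emph{cascade exponent} $p\in(1,2)$ such that
\begin{equation}
\Lambda(p)=0 .
\end{equation}
For $d=3$, this condition is
\begin{equation}\label{p3}
\frac{1-(1-\beta)^{p+2}}{\beta(2-\beta)}+\beta^p=\frac{p+2}{2}.
\end{equation}
The stationary tails of refs.~\cite{bm,bmm} decay as $v^{-d-1-p}$.

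We need some bounds that are uniform in $\alpha$. Both $p$ and $\Lambda(4)$ are continuous on the closed interval $0\le\alpha\le1$, with $p>1$ and $\Lambda(4)<0$. Thus $p-1\ge c$, and $b=\min_\alpha|\Lambda(4)|/3$ lies in $(0,1)$. Convexity gives
\begin{equation}\label{convex}
-\Lambda(q)\ge b\,(q-p)\quad\text{for } p\le q\le4 .
\end{equation}
In particular, $2-p\le C\eps$.

The mean fraction of the energy that survives in a cascade started with speed $v$, after a time $s$, is $\psi(vs)$, with
\begin{equation}\label{psi}
\psi(z)=1+\sum_{k\ge1}\frac{z^k}{k!}\,\Lambda(2)\Lambda(3)\cdots\Lambda(k+1).
\end{equation}
Indeed, eq.~\eqref{Lambda} shows term by term that
\begin{equation}\label{backward}
\Phi_s(\bm v)=v^2\psi(vs)\quad\text{obeys}\quad\partial_s\Phi_s=G_{\Phi_s}(\bm v,\bm 0).
\end{equation}
For $z\ge0$, the function $\psi$ satisfies
\begin{gather}
(1+z)^{p-2}\le\psi(z)\le(1+bz)^{p-2},\label{psibounds}\\
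0<(-1)^k\psi^{(k)}(z)\le C\eps\,(1+z)^{p-2-k},\quad k=1,2.\label{psider}
\end{gather}

These bounds follow from the tagged-fragment construction~\cite{bertoin}. Since $\Lambda(p)=0$, the formula $\EE h(X)=\EE[x_1^ph(x_1)+x_2^ph(x_2)]$ defines a random variable $X\in(0,1)$. Let $\rho(z)$ be the Markov process that starts from $1$ and jumps from $\rho$ to $X\rho$ at rate $\rho$, with a fresh copy of $X$ at each jump. Its rate is at most $1$, and $\EE X^{r}=1+\Lambda(p+r)$ is finite for $r\ge-1$. For these $r$,
\begin{equation}\label{tagged}
\frac{\dd}{\dd z}\EE\rho^{r}=\Lambda(p+r)\,\EE\rho^{r+1}.
\end{equation}
Iterating this relation, with $\rho\le1$, identifies $\psi=\EE\rho^{2-p}$. It also gives $\psi'=\Lambda(2)\EE\rho^{3-p}$ and $\psi''=\Lambda(2)\Lambda(3)\EE\rho^{4-p}$.

For $0<r\le4-p$, eq.~\eqref{convex} and Jensen's inequality show that $y=\EE\rho^r$ obeys $y'\le-br\,y^{1+1/r}$. Hence $y\le(1+bz)^{-r}$, which proves all the upper bounds. For $r=-1$, eq.~\eqref{tagged} gives $\EE\rho^{-1}=1+\Lambda(p-1)z\le1+z$. Jensen's inequality then yields the lower bound in eq.~\eqref{psibounds}.

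\section{Kinetic temperature}

Let us assign to each particle the energy that survives in its own cascade, and add the heat supplied by the thermostat:
\begin{equation}\label{Tcal}
\TT(t)=\frac1d\int\dd\bm v\,f(\bm v,0)\,v^2\psi(vt)+2\int_0^t\chi(t')\,\dd t' .
\end{equation}
Our central result is that, \emph{for every solution of eq.~\eqref{BFP}, every $\alpha$, every protocol $\chi(t)$ and every $t\ge0$,}
\begin{equation}\label{main}
\left|\,T(t)^{-1/2}-\TT(t)^{-1/2}\right|\le C\,(1-\alpha^2)\,t .
\end{equation}
The constant involves no moment, entropy or regularity of the initial state. The proof has three steps.

First, we show that the collision term is almost additive. Define the symmetric remainder
\begin{equation}
E_\phi(\bm v,\bm w)=G_\phi(\bm v,\bm w)-G_\phi(\bm v,\bm 0)-G_\phi(\bm 0,\bm w).
\end{equation}
For all $s\ge0$ and $1<q\le4$, we claim that
\begin{align}
|E_{\Phi_s}|&\le C\eps\,[\,w\,\Phi_s(\bm v)+v\,\Phi_s(\bm w)\,],\label{remainder}\\
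|E_{v^q}|&\le C\,[\,w\,v^q+v\,w^q\,].\label{povzner}
\end{align}
The second bound is of the familiar Povzner type~\cite{gpv,bgp}. The point of the first is the factor $\eps$, with a constant independent of $s$.

To prove them, fix $\bm v$ and assume $w\le v$, so that all the speeds involved are at most $\sqrt2\,v$. Suppose that
\begin{equation}\label{gradient}
|\nabla\phi(\bm x)-2a\bm x|\le B\quad\text{for } x\le\sqrt2\,v,
\end{equation}
with some numbers $a,B\ge0$. The part $ax^2$ of $\phi$ contributes $-a\eps(\bm g\cdot\bm n)^2/2$ to $D_\phi$, and the rest has gradient at most $B$. Thus $|D_\phi|\le C(\eps av+B)v$ and $|\nabla_{\bm w}D_\phi|\le C(\eps av+B)$. The factor $|\bm g\cdot\bm n|$ is at most $2v$ and is 1-Lipschitz in $\bm w$. Therefore
\begin{equation}\label{lipschitz}
|G_\phi(\bm v,\bm w)-G_\phi(\bm v,\bm 0)|\le C(\eps av+B)\,vw .
\end{equation}
For $\phi=x^q$, take $a=0$ and $B=Cv^{q-1}$. Together with $|G_{v^q}(\bm 0,\bm w)|\le vw^q$, this gives eq.~\eqref{povzner}.

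For $\phi=\Phi_s$, take $a=\psi(vs)$. The left-hand side of eq.~\eqref{gradient} is then
\begin{equation*}
x\,\bigl|\,2\psi(xs)-2\psi(vs)+xs\,\psi'(xs)\bigr| ,
\end{equation*}
and $z|\psi'(z)|\le C\eps(1+z)^{p-2}$ by eq.~\eqref{psider}. For $x\le v$, this expression is at most
\begin{multline*}
C\eps\,x\,(1+xs)^{p-2}\,[1+\ln(v/x)]\\
\le C\eps\,v\,\psi(vs)\,(x/v)^{p-1}[1+\ln(v/x)],
\end{multline*}
where we have used $1+xs\ge(x/v)(1+vs)$ and eq.~\eqref{psibounds}. The product of the last two factors is bounded, because $p-1\ge c$. For $v\le x\le\sqrt2\,v$, the bound $C\eps v\psi(vs)$ is immediate. We may thus take $B=C\eps v\psi(vs)$, and the right-hand side of eq.~\eqref{lipschitz} becomes $C\eps w\Phi_s(\bm v)$. Finally, eq.~\eqref{backward} gives $|G_{\Phi_s}(\bm 0,\bm w)|=w^3|\psi'(ws)|\le C\eps v\Phi_s(\bm w)$. This proves eq.~\eqref{remainder}.

Second, we interpolate between $\TT$ and $T$. Fix $t$ and define, for $0\le t'\le t$,
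\begin{equation}
Z(t')=\av{\Phi_{t-t'}}(t')+2d\int_{t'}^t\chi .
\end{equation}
Then $Z(0)=d\,\TT(t)$ and $Z(t)=d\,T(t)$. By eq.~\eqref{backward}, the additive part of the collision term cancels in the derivative:
\begin{equation}
\frac{\dd Z}{\dd t'}=\frac12\aav{E_{\Phi_{t-t'}}}+\chi\,\av{\nabla^2\Phi_{t-t'}-2d}.
\end{equation}
With $z=vs$, one has $\nabla^2\Phi_s=2d\psi+(d+3)z\psi'+z^2\psi''$. Equation~\eqref{psider} thus gives $|\nabla^2\Phi_s-2d|\le C\eps vs$. Hence
\begin{equation}\label{Zdot}
\left|\frac{\dd Z}{\dd t'}\right|\le C\eps\,m_1(t')\,[\,Z(t')+t\,\chi(t')\,].
\end{equation}

Third, we close this inequality. For any $\lambda>0$, the lower bound in eq.~\eqref{psibounds} implies
\begin{equation}\label{pointwise}
v^p\le\lambda^p+(\lambda^{-1}+s)^{2-p}\,\Phi_s(\bm v),
\end{equation}
as one sees by treating $v\le\lambda$ and $v>\lambda$ separately. Average this at time $t'$, with $s=t-t'$ and $\lambda=Z^{1/2}$. Whenever $\eps tZ^{1/2}\le1$, we get
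\begin{equation}\label{closure}
m_1^p\le m_p\le Z^{p/2}\bigl[1+(1+\eps^{-1})^{2-p}\bigr]\le CZ^{p/2},
\end{equation}
since $2-p\le C\eps$.

Let $Z_0$ be the smaller of $Z(0)$ and $Z(t)$, and let $c_0$ be a small constant. If $\eps tZ_0^{1/2}>c_0$, both terms on the left of eq.~\eqref{main} are at most $C\eps t$, and we are done. Otherwise, consider the largest interval on which $Z\le2Z_0$ and which contains the endpoint where $Z=Z_0$. On it, eq.~\eqref{closure} applies. Moreover, the integral of $\chi$ over it is at most $Z_0/d$, by the definition of $Z$ at its left end. Integrating eq.~\eqref{Zdot}, we obtain on this interval
\begin{equation}
|Z-Z_0|\le C\eps t\,Z_0^{3/2}\le Z_0/2,
\end{equation}
provided $c_0$ is small enough. By continuity, the interval is the whole of $[0,t]$. Hence $|Z(t)^{-1/2}-Z(0)^{-1/2}|\le C\eps t$, which completes the proof of eq.~\eqref{main}.

We now collect the consequences needed below. Directly from eq.~\eqref{main},
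\begin{gather}
T=\TT\,[1+O(\eps t\,\TT^{1/2})]\quad\text{if }\eps t\,\TT^{1/2}\le c,\label{relative}\\
T\ge c\,\min\{\TT,(\eps t)^{-2}\}\quad\text{for all }t.\label{lower}
\end{gather}
For constant $\chi>0$, we may apply eq.~\eqref{lower} over the last $\min\{t,(\eps^2\chi)^{-1/3}\}$ units of time and keep only the heating term of $\TT$. This gives
\begin{equation}\label{heating}
T(t)\ge c\,H(t),\qquad H(t)=\min\{\chi t,(\chi/\eps)^{2/3}\}.
\end{equation}
In particular, the temperature $T_s$ of a NESS obeys $\chi\le C\eps T_s^{3/2}$.

The kurtosis bounds $\TT$ from below. Since $\psi$ is convex and decreasing, Jensen's inequality for the probability density $v^2f/m_2$, together with $m_3^2\le m_2m_4$, gives
\begin{equation}\label{jensen}
\TT(t)\ge T_i\,\psi\bigl(t\sqrt{dKT_i}\bigr)+2\int_0^t\chi .
\end{equation}
Equality holds for the \emph{two-speed state}, in which a fraction $1/K$ of the particles moves isotropically with speed $\sqrt{dKT_i}$ and the others are at rest. For $K>1$, equality can be approached by smooth vdfs with temperature $T_i$ and kurtosis at most $K$: lower $K$ slightly, convolve with a narrow Maxwellian, and rescale. We always understand the two-speed state in this sense.

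Once the fast particles have cascaded, the relevant variable is the \emph{cascade temperature}
\begin{equation}\label{Tc}
T_c=m_p(0)^{2/p}/d\;\le\;T_i .
\end{equation}
Indeed, eq.~\eqref{closure} at $t'=0$ and eq.~\eqref{psibounds} give, respectively,
\begin{equation}\label{Tcbounds}
\begin{split}
\TT(t)&\ge c\,\min\{T_c,(\eps t)^{-2}\},\\
\TT(t)&\le C\,T_c^{p/2}\,t^{p-2}+2\int_0^t\chi .
\end{split}
\end{equation}

Lastly, eqs.~\eqref{Lambda} and \eqref{povzner} give $\dot m_4\le-c\,m_4^{5/4}+Cm_1m_4+C\chi m_2$. Therefore, as long as $T$ and $\chi$ remain bounded after a time $t_0$,
\begin{equation}\label{m4}
m_4(t)\le C'\,[1+(t-t_0)^{-4}],
\end{equation}
where $C'$ depends only on $d$ and on those bounds.

\section{Mpemba effect}

Two samples $A$ and $B$ now evolve with the same constant driving, from initial temperatures
\begin{equation}
T_{i,A}=R\,T_{i,B},\qquad R>1,\qquad T_{i,B}\ge T_s .
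\end{equation}
Free cooling is included, with $\chi=T_s=0$. We look for a crossing before the time
\begin{equation}
t_L=L\,T_{i,B}^{-1/2},\qquad 0<L\le c/\eps .
\end{equation}
For a Maxwellian cold sample, $L$ measures the number of collisions per particle and $\eps L$ the fraction of its energy dissipated by then.

For every $K>1$, the threshold is as follows. \emph{If the kurtosis of $A$ is at most $K$ and the temperatures cross at some $t\le t_L$, then, whatever the vdf of $B$,}
\begin{equation}\label{necessary}
R\,\psi\bigl(L\sqrt{dKR}\bigr)\le1+C\eps L .
\end{equation}
\emph{Conversely, if $B$ is initially Maxwellian and}
\begin{equation}\label{sufficient}
R\,\psi\bigl(L\sqrt{dKR}\bigr)<1-C\eps L ,
\end{equation}
\emph{there is a sample $A$ of kurtosis at most $K$ with $T_A(t_L)<T_B(t_L)$.}

To prove this, note that $\chi\le C\eps T_s^{3/2}$ implies $2\chi t_L\le C\eps L\,T_{i,B}$. At a crossing, eq.~\eqref{energy} thus gives $T_A(t)=T_B(t)\le T_{i,B}(1+C\eps L)$. By eq.~\eqref{main}, $\TT_A(t)$ obeys the same bound with a larger constant. Equation~\eqref{jensen} and the monotonicity of $\psi$ then give eq.~\eqref{necessary}.

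For the converse, take $A$ in the two-speed state, so that $\TT_A(t_L)/T_{i,B}=R\psi(L\sqrt{dKR})+O(\eps L)$. For the Maxwellian sample, $1-C\eps z\le\psi(z)\le1$ gives $\TT_B(t_L)/T_{i,B}=1+O(\eps L)$. By eq.~\eqref{relative}, both relations also hold for the true temperatures. Hence $T_A(t_L)<T_B(t_L)$ when the constant in eq.~\eqref{sufficient} is large enough.

Let $R_{\max}$ be the supremum of the ratios for which such a crossing is possible, with $R_{\max}=1$ if there is none. For $z\ge1$, eq.~\eqref{psibounds} and $2-p\le C\eps$ give $\psi(z)=z^{p-2}e^{O(\eps)}$. Inserting this into eqs.~\eqref{necessary} and \eqref{sufficient}, we find, for $KL^2\ge1$,
\begin{equation}\label{Rmax}
R_{\max}=(KL^2)^{\nu}\,e^{O(\eps+\eps L)},\qquad \nu=\frac2p-1 .
\end{equation}
The error is uniform in $K$. Therefore, the Mpemba effect of smooth spheres is unbounded for every $\alpha<1$, and $\nu$ is its exact growth exponent. For $d=3$ and $\alpha=0$, the value $p\simeq1.234$~\cite{bmm} gives $\nu\simeq0.62$. For $d=3$ and $\alpha\to1$, eq.~\eqref{p3} gives $2-p\sim\eps$ and $\nu\sim1-\alpha$. Thus, for $1\ll\ln K\ll\eps^{-1}$ and fixed $L$, the range of temperatures is $R_{\max}-1\simeq(1-\alpha)\ln K$. It grows logarithmically with the kurtosis, whereas the first Sonine cooling rate is linear in it.

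The same exponent limits the size of the effect outside the time window above. If the kurtosis of $A$ is at most $K$, then for all $t\ge0$
\begin{equation}\label{alltimes}
T_B(t)/T_A(t)\le C\max\bigl\{1,(K^\nu/R)^{p/2}\bigr\}.
\end{equation}
To see this, let $\Theta=\min\{T_{i,B},(\eps t)^{-2}\}$. Take the solution of $\dot y=-c\eps y^{3/2}$ with $y(0)=T_{i,B}$. Adding to it either $2\chi t$ or $(2\chi/c\eps)^{2/3}$ gives a supersolution of eq.~\eqref{energy}, so $T_B\le C(\Theta+H)$. On the other hand, $t\le\eps^{-1}\Theta^{-1/2}$ and $\eps^{2-p}\ge c$. Equations~\eqref{jensen} and \eqref{psibounds} then give
\begin{equation*}
\TT_A\ge c\,RT_{i,B}\,(KRT_{i,B}/\Theta)^{p/2-1}\ge c\,\Theta\,(R/K^\nu)^{p/2}.
\end{equation*}
Combining this with eqs.~\eqref{lower} and \eqref{heating} proves eq.~\eqref{alltimes}.

The kurtosis thus limits the effect, but neither it nor the higher cumulants determine it. \emph{For any $\alpha<1$, $\chi$, $R>1$ and $M>1$, there are isotropic samples with $T_{i,A}=RT_{i,B}$ that have the same Sonine coefficients to all orders, and for which $T_B(t)>M\,T_A(t)$ at some time.}

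Indeed, at $t=T_{c,B}^{-1/2}$, eqs.~\eqref{relative}, \eqref{lower} and \eqref{Tcbounds} give
\begin{equation}\label{reversal}
\frac{T_A(t)}{T_B(t)}\le C\left[\left(\frac{T_{c,A}}{T_{c,B}}\right)^{p/2}+\frac{\chi}{T_{c,B}^{3/2}}\right]
\end{equation}
whenever the bracket is small. To make it small, we use the lattice distributions that share the moments of the log-normal law~\cite{leipnik}. Let $f_x$ be the mixture of Maxwellians with temperatures $e^{\sigma(k+x)}$, $k\in\mathbb Z$, and weights $e^{-\sigma(k+x)^2/2}/S(x)$, where $S(x)=\sum_ke^{-\sigma(k+x)^2/2}$. It is smooth and decays faster than any power. Completing the square,
\begin{equation}
\av{v^{2r}}_{f_x}=\mu_r\,e^{\sigma r^2/2}\,S(x-r)/S(x),
\end{equation}
where $\mu_r$ is the corresponding moment of the unit Maxwellian.

Since $S$ has period one, the moments with integer $r$ do not depend on $x$. Take $f_{p/2}$ for $B$, and take $f_0$ with all velocities multiplied by $\sqrt R$ for $A$. The two samples have the same scaled even moments, and thus the same Sonine coefficients. As $\sigma\to\infty$, one has $S(p/2)/S(0)\to0$, because $p/2$ is not an integer. Then $T_{c,B}\to\infty$ and $T_{c,A}/T_{c,B}=R\,[S(p/2)/S(0)]^{4/p}\to0$, so the right-hand side of eq.~\eqref{reversal} tends to zero.

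\section{Elastic limit}

For $d=3$ and $\alpha\to1$, the whole relaxation curve can be obtained. Let $\kappa=4/(3\sqrt\pi)$ and take a constant driving $2\chi=\kappa\eps\theta_s^{3/2}$, with $\theta_s\ge0$ fixed. The initial vdf may depend on $\alpha$ in any way, provided that $T_c\to\theta_c\in(0,\infty)$. \emph{Then $T(\tau/\eps)\to\theta(\tau)$, uniformly on $\tau\ge\tau_0$ for each $\tau_0>0$, where}
\begin{equation}\label{elastic}
\frac{\dd\theta}{\dd\tau}=\kappa\bigl(\theta_s^{3/2}-\theta^{3/2}\bigr),\qquad\theta(0)=\theta_c .
\end{equation}
The differential equation is the usual Gaussian one. The new feature is its initial condition, which is set by $T_c$ instead of $T_i$.

We start with the initial condition. Fix $\tau>0$ and put $t=\tau/\eps$. Equation~\eqref{psibounds}, and eq.~\eqref{pointwise} with $\lambda=\eps$, give for the initial vdf
\begin{equation*}
\left(\frac{1+\tau}{\eps}\right)^{p-2}(m_p-\eps^p)\le\av{\Phi_t}\le\left(\frac{b\tau}{\eps}\right)^{p-2}m_p .
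\end{equation*}
Both sides tend to $3\theta_c$, since $(2-p)\ln\eps\to0$. Thus $\TT(\tau/\eps)\to\theta_c+\kappa\theta_s^{3/2}\tau$. For small $\tau$, eq.~\eqref{main} then yields
\begin{equation}\label{layer}
\limsup_{\alpha\to1}|T(\tau/\eps)-\theta_c|\le C'\tau,
\end{equation}
with $C'$ depending on $\theta_c$ and $\theta_s$. By eqs.~\eqref{energy} and \eqref{m4}, $T$ and $m_4$ are then bounded for $t\ge\tau/\eps+1$, uniformly as $\alpha\to1$.

Next we show that, for each $\tau_0>0$,
\begin{equation}\label{maxwellisation}
\sup_{t\ge\tau_0/\eps}\left|\aav{g^3}-32\,T^{3/2}/\sqrt\pi\right|\to0 .
\end{equation}
Take any sequences $\eps_n\to0$ and $t_n\ge\tau_0/\eps_n$, and shift the time origin to $t_n$. The fourth moments are uniformly bounded on intervals that exhaust the real line. By eq.~\eqref{BFP}, averages of test functions with bounded derivatives up to second order are equicontinuous in time. A subsequence therefore converges weakly to a measure solution of the undriven elastic Boltzmann equation, defined for all real times. Its bounded fourth moment makes it a strong solution that conserves energy.

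Lu and Mouhot have proved that, for three-dimensional hard spheres, any conservative measure solution defined for all real times and with finite non-zero temperature is a Maxwellian~\cite{lumouhot}. The expression in eq.~\eqref{maxwellisation} vanishes for a Maxwellian, and also at zero temperature. It passes to the limit because of the bound on $m_4$. This proves eq.~\eqref{maxwellisation}.

By eqs.~\eqref{energy} and \eqref{maxwellisation}, the difference $\delta(\tau)=|T(\tau/\eps)-\theta(\tau)|$ obeys $\dd\delta/\dd\tau\le-\kappa\delta^{3/2}+o(1)$ on $\tau\ge\tau_1$, for any $\tau_1>0$. With eq.~\eqref{layer}, this gives $\limsup\,\sup_{\tau\ge\tau_1}\delta\le C'\tau_1$ for small $\tau_1$. Letting $\tau_1\to0$ completes the proof.

Solutions of eq.~\eqref{elastic} never cross. Therefore, the limit curve of the hot sample lies below that of the cold one, at one $\tau>0$ and then at all of them, if and only if
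\begin{equation}
\theta_{c,A}<\theta_{c,B}.
\end{equation}
A Maxwellian has $\theta_c=T_i$, whereas the two-speed state has $T_c=T_iK^{-\nu}$. By letting $(1-\alpha)\ln K$ tend to a suitable constant, one obtains $\theta_s<\theta_{c,A}<T_{i,B}$ for any given $T_{i,A}>T_{i,B}>\theta_s$. The Mpemba effect then survives the elastic limit, and the limit curves show neither undershoot nor a second crossing. At bounded kurtosis it disappears, in agreement with refs.~\cite{lasanta,patron}.

\section{Optimal control}

How much can a tailored preparation shorten the relaxation? This question was raised in ref.~\cite{patron}, and it can be addressed here because eq.~\eqref{main} holds for every protocol. Fix $\alpha<1$ and $0<T_f<T_i$. Let $t_{\min}$ be the infimum of the time needed to reach the temperature $T_f$, over all drivings $\chi(t)\ge0$ and all initial vdfs with temperature $T_i$ and kurtosis at most $K$. Then
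\begin{equation}\label{tmin}
t_{\min}\sim\frac{\psi^{-1}(T_f/T_i)}{\sqrt{dKT_i}},\qquad K\to\infty .
\end{equation}
To see this, put $t=z/\sqrt{dKT_i}$ with $z$ bounded. The error in eq.~\eqref{main} then tends to zero as $K\to\infty$. By eq.~\eqref{jensen}, $T\ge T_i\psi(z)-o(1)$ for every admissible choice, and $T\to T_i\psi(z)$ for the two-speed state with the thermostat switched off. Since $\psi$ decreases strictly from $1$ to $0$, eq.~\eqref{tmin} follows.

One can also approach the steady vdf itself, and not only its temperature. Let $F$ be a NESS for a constant $\chi>0$, and choose any $T_i>T_s$. We prepare the sample by giving a fraction $\eta$ of the particles velocities drawn from a hot Maxwellian $f_h$:
\begin{equation}\label{pulse}
f(\cdot,0)=(1-\eta)F+\eta f_h,\qquad T_h=T_s+\frac{T_i-T_s}{\eta}.
\end{equation}
Its temperature is $T_i$ for every $\eta$. \emph{For any $0<t_1<t_2$, as $\eta\to0$, one has $f\to F$ in $\mathcal L^1$ and $T\to T_s$, uniformly on $[t_1,t_2]$.} The NESS is thus reached to any accuracy, in an arbitrarily short time and from an arbitrarily high temperature.

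To prove it, choose $q\in(p,2)$ and $\phi=(1+v^2)^{q/2}$. Since $0\le\phi-v^q\le1$, eq.~\eqref{povzner} gives
\begin{equation*}
G_\phi\le\Lambda(q)\,(v^{q+1}+w^{q+1})+C\,[\,w\phi(\bm v)+v\phi(\bm w)\,].
\end{equation*}
Here $\Lambda(q)<0$ and $|\nabla^2\phi|\le C$, while $T\le T_i+2\chi t$. Integrating eq.~\eqref{BFP} in time, we find that $\int_0^{t_2}m_{q+1}\,\dd t$ is bounded independently of $\eta$.

Now let $h=f-F$ and $\|h\|=\int\dd\bm v\,\phi|h|$. As in the usual uniqueness argument~\cite{gpv}, we test the equation for $h$ with $\phi\sgn h$, using Kato's inequality for the Laplacian. This gives
\begin{multline*}
\frac{\dd\|h\|}{\dd t}\le C\chi\|h\|+\frac12\int\dd\bm v\,\dd\bm w\,|h(\bm v)|\\
\times(f+F)(\bm w)\,[\,G_\phi+2g\,\phi(\bm w)\,].
\end{multline*}
The bracket is at most $C\phi(\bm v)(1+w^{q+1})$. Gronwall's lemma therefore gives $\|h(t)\|\le C'\|h(0)\|\le C'\eta^{1-q/2}$ on $[0,t_2]$, with $C'$ independent of $\eta$. By eq.~\eqref{m4}, $m_4$ is bounded on $[t_1,t_2]$ independently of $\eta$. The Cauchy-Schwarz inequality then gives $|T-T_s|\le C'\|h\|^{1/2}$ on that interval, which ends the proof.

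\section{Discussion}

We have analysed the Mpemba effect of the uniformly heated granular gas without truncating the kinetic equation. Energy carried by fast particles is lost in a cascade that conserves, on average, the sum of the $p$-th powers of the speeds. This fractional moment is what the gas remembers of a broad initial state. It fixes the exponent of the threshold~\eqref{Rmax} and decides the outcome in the elastic limit, and the Sonine coefficients do not determine it.

There is no conflict with ref.~\cite{rios}, where the samples are prepared with white noise alone and remain close to Gaussian. The states considered here need another kind of aging, such as rare and strong kicks, which have been simulated in the study of cascades~\cite{bmm,kang}. The same preparation produces a Kovacs-like response. By eqs.~\eqref{relative} and \eqref{Tcbounds}, a sample with $T_i=T_s$ and $T_c/T_s\to0$ falls to an arbitrarily small fraction of $T_s$, for every $\alpha<1$. This does not settle the sign of the hump in the two-jump white-noise protocol.

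Our results have some limitations. We have not evaluated the constants. For nearly Gaussian samples, the error in eq.~\eqref{main} is not smaller than the effect, so the Sonine approximation remains the quantitative tool there. At fixed $\alpha$, the threshold refers to crossings before $t_L$; later crossings are bounded in size by eq.~\eqref{alltimes}, but not excluded. Finally, the kinetic equation assumes homogeneity, molecular chaos and a constant restitution coefficient, and a system of $N$ particles cannot have a kurtosis larger than $N$.

Two extensions seem worth exploring. One is to rough or viscoelastic particles, whose cascades are different. The other is to the entropic Mpemba effect. The sample in eq.~\eqref{pulse} is far from the NESS in temperature but close to it in the $\mathcal L^1$ norm, so it offers a simple setting in which to compare the two notions of relaxation.

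\end{document}
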